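\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Real}{\operatorname{Real}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The set of realizations of a max-plus linear sequence has simply exponential size, and minimal realization is $\Sigma_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the realizations of dimension $N$ of a max-plus linear sequence form a union of $2^{O(N^2\log N)}$ faces of one polyhedron, each cut out by at most $2N$ equations. The earlier bound, due to Blondel, Gaubert and Portier, was triply exponential in $N$ and grew with the sequence. We also show that $2^{\Omega(N^{3/2})}$ polyhedra may be needed. Finally, we determine the complexity of the max-plus minimal realization problem: it is $\Sigma_2^p$-complete. Hardness holds already for nondeterministic finite automata over one letter.
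\end{abstract}

\section{Introduction and Statement of Results}

Let $K$ be a subsemiring of $\R_{\max}=(\R\cup\{-\infty\},\max,+)$. The main examples are $\Q_{\max}$, $\Z_{\max}$, the Boolean semiring $\B=\{0,-\infty\}$, and $\N_{\min}$, which we identify with the nonpositive part of $\Z_{\max}$. We regard a triple $x=(c,A,b)$, with $c\in K^{1\times N}$, $A\in K^{N\times N}$, $b\in K^{N\times1}$, as a point of $K^n$, where $n=N^2+2N$. It is a \emph{realization} of \emph{dimension} $N$ of the sequence
\begin{equation}\label{e-def}
S(x)_k=\max_{i_0,\dots,i_k}\bigl(c_{i_0}+A_{i_0i_1}+\dots+A_{i_{k-1}i_k}+b_{i_k}\bigr),\qquad k\in\N .
\end{equation}
We set $\Real_N(S)=\{x\in K^n\mid S(x)=S\}$. The dimension of a realization can always be increased by padding with $-\infty$.

We use ordinary arithmetic notation, with $0\cdot(-\infty)=0$. A \emph{monomial} is a map $x\mapsto u+\ip ex$ with $u\in K$ and $e\in\N^n$. A \emph{polyhedron} is a subset of $K^n$ defined by finitely many inequalities between monomials. A \emph{face} is obtained by turning some of these inequalities into equations.

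Blondel, Gaubert and Portier~\cite{BGP} proved that $\Real_N(S)$ is an effectively computable finite union of polyhedra. Their hypotheses on the semiring are axiomatic, but they describe exactly the subsemirings of $\R_{\max}$ (see \S\ref{s-paths}). Their bound on the number of polyhedra is triply exponential in $N$, and exponential in the transient and the period of $S$. They asked for a cheaper algorithm. Our first result removes two exponentials, together with all dependence on $S$. The constants in $O(\cdot)$ are absolute, and $\log N$ is read as $1$ when $N=1$.

\begin{theorem}\label{th-faces}
For every subsemiring $K$ of $\R_{\max}$ and every sequence $S$, the set $\Real_N(S)$ is a union of at most $2^{O(N^2\log N)}$ faces of a single polyhedron. This polyhedron is defined by $2^{O(N\log N)}$ inequalities, and each of these faces is obtained by turning at most $2N$ of them into equations.
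\end{theorem}

The \emph{minimal realization problem} is the following: given a realization, with entries written in binary, and an integer $N$, decide whether the same sequence has a realization of dimension $N$. It was known to be coNP-hard~\cite{BP} and decidable~\cite{BGP}. We obtain its exact complexity.

\begin{theorem}\label{th-complete}
For each of $K=\Q_{\max},\Z_{\max},\N_{\min},\B$, the minimal realization problem is $\Sigma_2^p$-complete under polynomial time many-one reductions. It remains hard for inputs with entries in $\{0,-\infty\}$ and, when $K\ne\B$, for sequences with values in $\{0,-1\}$.
\end{theorem}

The whole set of realizations can be computed in simply exponential time. As in the complexity analysis of~\cite{BGP}, a sequence may also be given in \emph{normal form}: one lists its transient terms, and then an initial value and a slope for each residue class modulo a period.

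\begin{theorem}\label{th-alg}
Let $K$ be as in Theorem~\ref{th-complete}, and let $S$ be given by a realization of dimension $M$ and bit size $\sigma$. One can compute the description of Theorem~\ref{th-faces}, and a point of $\Real_N(S)$ if there is one, in time $2^{O(N^2\log N)}\sigma^{O(1)}$ plus at most one test of the form $S(y)=S$. This test is in coNP, and can be done in time $2^{O(M\log M)}\sigma^{O(1)}$. If $S$ is given by a normal form of bit size $\sigma$, the total time is $2^{O(N^2\log N)}\sigma^{O(1)}$.
\end{theorem}

The remaining exponential in Theorem~\ref{th-faces} cannot be removed. Call a sequence a \emph{polynomial} if all but finitely many of its terms are $-\infty$.

\begin{theorem}\label{th-lower}
Let $K=\Q_{\max}$ or $\Z_{\max}$. For every large $N$ there is a polynomial $S$ such that any expression of $\Real_N(S)$ as a union of polyhedra has $2^{\Omega(N^{3/2})}$ terms. For every polynomial $S$, $2^{O(N^{3/2}\log^2N)}$ faces suffice in Theorem~\ref{th-faces}.
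\end{theorem}

Thus the exponent $3/2$ is exact for polynomials. For arbitrary sequences we only show that the right exponent lies between $3/2$ and $2$.

Let us indicate why such bounds hold. Over a field, the Cayley--Hamilton theorem shows that a sequence of dimension $N$ is determined by its first $2N$ terms. It is pointed out in~\cite{BGP} that no initial segment of bounded length has this property in the max-plus semiring. Two things survive. First, a bounded number of terms still determines the sequence, provided that their positions may depend on $S$ and that the growth rates are prescribed. Second, the Cayley--Hamilton theorem, applied to a generic matrix over a field, shows that the optimal paths of all lengths span a space of dimension at most $2N$.

We end this introduction with related work and the origin of our tools. The reduction of an optimal path to a short path and one repeated circuit is classical in the study of transients~\cite{HA}. The version with the bound $2N^2$ appears in the work of Almagor, Jecker, Mazowiecki, Orlikowski, Purser and Sinclair-Banks~\cite{AJ}. They prove that determinization and \emph{register} minimization of one letter tropical automata are coNP-complete; here we minimize the number of \emph{states}. Our use of convexity on residue classes extends~\cite[Lemma~7]{BGP}. Bounding the rank of leading exponents by a transcendence degree is a standard device, related to the dimension theorem of Bieri and Groves~\cite{BG}. The example behind Theorem~\ref{th-lower} forces optimal paths to be straight, as do the lower bounds for distance preservers~\cite{CE}.

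In the hardness proof, the encoding of assignments by residues is due to Stockmeyer and Meyer~\cite{SM}, whose results also give membership in $\Sigma_2^p$ when $K=\B$. Bounding the size of a one letter automaton through the periods of its components goes back to Chrobak~\cite{Ch} and to Jiang, McDowell and Ravikumar~\cite{JMR}. The latter showed that, for cyclic deterministic inputs, finding a smallest nondeterministic automaton is in NP, and not in P unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. The analogue of Theorem~\ref{th-complete} for disjunctive normal forms is due to Umans~\cite{Um}. We know of no earlier proof of $\Sigma_2^p$-hardness of state minimization for one letter automata, Boolean or max-plus.

\section{Max-plus Path Expansions}\label{s-paths}

We first check that no generality is lost with respect to~\cite{BGP}. There, the semiring is commutative, idempotent, linearly ordered, cancellative and archimedean. The last condition reads, multiplicatively: if $v$ is nonzero and $u\lambda^k\ge v\mu^k$ for all $k$, then $\lambda\ge\mu$. The nonzero elements of such a semiring form a linearly ordered cancellative monoid, whose group of fractions is archimedean. By H\"older's theorem, this ordered group embeds in $(\R,+)$. Hence the semiring embeds in $\R_{\max}$.

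A \emph{path} of length $|\pi|=k$ is a sequence $\pi=(i_0,\dots,i_k)$ of nodes in $\{1,\dots,N\}$, repetitions being allowed. Its \emph{exponent} $e(\pi)\in\N^n$ counts the occurrences of each entry of $(c,A,b)$ in the corresponding term of~\eqref{e-def}. Its \emph{weight} is $\ip{e(\pi)}x$. A \emph{circuit} $\gamma$ is always elementary, so $1\le|\gamma|\le N$; its exponent $e(\gamma)$ counts its arcs only.

Set $\kappa=2N^2$. A path is \emph{light} if it has length less than $\kappa$ and uses at most $3N$ distinct arcs. A \emph{pattern} is a pair $(\pi,\gamma)$ formed by a light path and a circuit having a node in common. We identify paths, and patterns, with the same exponents. The exponent of a light path is given by its two end nodes and by at most $3N$ arcs with multiplicities. So the number of light paths and the number of patterns are both at most
\[
H=N^2(2N^4)^{3N}N^{N+1}=2^{O(N\log N)} .
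\]
For $k<\kappa$, let $E_k$ be the set of exponents of light paths of length $k$. For $k\ge\kappa$, let
\[
E_k=\Bigl\{e(\pi)+\frac{k-|\pi|}{|\gamma|}\,e(\gamma)\Bigm|(\pi,\gamma)\text{ is a pattern and }|\gamma|\text{ divides }k-|\pi|\Bigr\}.
\]
Thus $\#E_k\le H$, and every element of $E_k$ is the exponent of a path of length $k$.

Fix $x\in K^n$. On the rational vectors $e$ supported by the finite coordinates of $x$, define a total order $\prec_x$ by comparing first $\ip ex$, and then breaking ties lexicographically. This order is compatible with sums and with positive multiples. When $S(x)_k$ is finite, let $e_k(x)$ be the $\prec_x$-largest exponent of a path of length $k$ and finite weight. Then $\ip{e_k(x)}x=S(x)_k$.

\begin{lemma}\label{l-paths}
If $S(x)_k$ is finite, then $e_k(x)\in E_k$. Consequently, $S(x)_k=\max_{e\in E_k}\ip ex$ for all $x$ and $k$.
\end{lemma}

\begin{proof}
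Take a path with exponent $e=e_k(x)$. We first show that it has at most $3N$ distinct arcs. Choose at most $N-1$ of its arcs forming an undirected spanning tree of its nodes, and suppose that it has $2N$ other arcs. View the latter as edges of a bipartite graph, with $N$ vertices for the tails and $N$ for the heads. This graph contains a cycle. Alternating signs along the cycle gives a nonzero vector $f$, with entries in $\{0,\pm1\}$, whose sum over the arcs entering any node is zero, and likewise for the arcs leaving it.

The vectors $e+f$ and $e-f$ are nonnegative and have the same in- and out-degrees as $e$. Their supports contain the tree and lie in the support of $e$. By Euler's theorem, both are exponents of paths of length $k$ and finite weight. One of them is larger than $e$, a contradiction. This settles the case $k<\kappa$.

Let $k\ge\kappa$. Cut the sequence of nodes of the path into blocks, starting a new block at the first occurrence of each node. If the length is at least $N^2$, some block has more than $N$ positions. We can then delete a circuit inside this block without changing the end nodes or the set of visited nodes. Repeating this, we get a path of length less than $N^2$ and a nonempty list of circuits, all of which meet it.

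Let $\gamma$ be a circuit of the list for which $e(\gamma)/|\gamma|$ is $\prec_x$-largest. Among any $|\gamma|$ integers, some nonempty subfamily has a sum divisible by $|\gamma|$. Hence, while the list has at least $|\gamma|$ members, we can trade some of them for copies of $\gamma$ of the same total length, and set these copies aside. This does not decrease the total exponent. At the end, reinsert the remaining members of the list. We get a path $\pi$ of length less than $N^2+N(N-1)\le\kappa$, which meets $\gamma$, and an integer $j\geq1$ such that $e(\pi)+je(\gamma)\succeq_x e$ is the exponent of a path of length $k$. By maximality, equality holds. In particular, $\pi$ has at most $3N$ distinct arcs, so it is light.
\end{proof}

\begin{lemma}\label{l-rank}
The vectors $e_k(x)$, where $k$ ranges over the indices with $S(x)_k$ finite, span a space of dimension at most $2N$.
\end{lemma}

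\begin{proof}
Replace the finite entries of $x$ by distinct indeterminates, and the other entries by $0$. We get a triple $(\mathsf c,\mathsf A,\mathsf b)$ over an ordinary polynomial ring with rational coefficients. The exponents of the monomials of $Z_k=\mathsf c\mathsf A^k\mathsf b$ are exactly those of the paths of length $k$ and finite weight. So the leading exponent of $Z_k$ for $\prec_x$ is $e_k(x)$.

By the Cayley--Hamilton theorem, all the $Z_k$ lie in the algebra generated by $Z_0,\dots,Z_{N-1}$ and the $N$ nonleading coefficients of the characteristic polynomial of $\mathsf A$. Any $2N+1$ of them are therefore algebraically dependent. If $e_{k_0}(x),\dots,e_{k_{2N}}(x)$ were linearly independent, the products $\prod_iZ_{k_i}^{a_i}$, for $a\in\N^{2N+1}$, would have pairwise distinct leading exponents. They would then be linearly independent, a contradiction.
\end{proof}

Set $\Lambda=N!$, and let $\kappa\le\rho<\kappa+\Lambda$. A pattern $(\pi,\gamma)$ is \emph{of class $\rho$} if $|\gamma|$ divides $\rho-|\pi|$. By Lemma~\ref{l-paths}, for all $j\in\N$,
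\begin{equation}\label{e-lines}
S(x)_{\rho+j\Lambda}=\max_{(\pi,\gamma)\text{ of class }\rho}\Bigl(\ip{e(\pi)}x+\frac{\rho+j\Lambda-|\pi|}{|\gamma|}\ip{e(\gamma)}x\Bigr).
\end{equation}
Since $\rho>|\pi|$, each term is either a real affine function of $j$ or identically $-\infty$.

Let $s:\N\to\R$ be a maximum of at most $H$ affine functions. A \emph{corner} of $s$ is an integer $j\ge1$ with $s(j-1)+s(j+1)>2s(j)$. A corner is at distance less than $1$ from a real breakpoint of the maximum, so there are at most $2H$ corners. Let $J(s)$ consist of $0$ and the corners, and let $j^*=\max J(s)$.

\begin{lemma}\label{l-convex}
Let $t$ be a maximum of finitely many affine functions on $\N$. Then $t=s$ if, and only if, $t$ and $s$ agree at $j$ and $j+1$ for all $j\in J(s)$, and all these affine functions have slope at most $s(j^*+1)-s(j^*)$.
\end{lemma}

\begin{proof}
The function $s$ is affine between consecutive elements of $J(s)$, and from $j^*$ on. Necessity follows. Conversely, consider one of these intervals, with left end $j$. Since $t$ is convex and agrees with $s$ at $j$ and $j+1$, we have $t\ge s$ on the interval. If the interval is bounded, $t\le s$ follows from convexity and agreement at its two ends. Otherwise it follows from the condition on the slopes.
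\end{proof}

\section{Proof of Theorem~\ref{th-faces}}\label{s-proof}

We may assume that $\Real_N(S)\neq\emptyset$. By~\eqref{e-lines}, each sequence $s^\rho(j)=S_{\rho+j\Lambda}$ is then either identically $-\infty$ or a maximum of at most $H$ real affine functions. Define the \emph{test set} $T$ to consist of the integers $0\le k<\kappa+\Lambda$, together with $\rho+j\Lambda$ and $\rho+(j+1)\Lambda$ for all finite $s^\rho$ and all $j\in J(s^\rho)$. We have
\[
\#T\le\kappa+\Lambda(4H+2)=2^{O(N\log N)} .
\]
Let $T'=\{k\in T\mid S_k\ne-\infty\}$. When $s^\rho$ is finite, put $k_\rho=\rho+\Lambda\max J(s^\rho)$.

Let $P$ be the set of $y\in K^n$ such that
\begin{equation}\label{e-P1}
\ip ey\le S_k\qquad(k\in T,\ e\in E_k)
\end{equation}
and, for every finite $s^\rho$ and every pattern $(\pi,\gamma)$ of class $\rho$,
\begin{equation}\label{e-P2}
S_{k_\rho}+\Bigl\langle e(\pi)+\frac{\Lambda}{|\gamma|}e(\gamma),\,y\Bigr\rangle\le S_{k_\rho+\Lambda}+\ip{e(\pi)}y .
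\end{equation}
These are $2^{O(N\log N)}$ inequalities between monomials with coefficients in $K$. Inequality~\eqref{e-P2} says precisely that the term of~\eqref{e-lines} given by $(\pi,\gamma)$, evaluated at $y$, is either identically $-\infty$ or has slope at most the final slope of $s^\rho$. If $s^\rho$ is identically $-\infty$, then~\eqref{e-P1} with $k=\rho$ forces all the terms of class $\rho$ to be $-\infty$. Lemmas~\ref{l-paths} and~\ref{l-convex} therefore give
\begin{equation}\label{e-crit}
y\in\Real_N(S)\iff y\in P\ \text{ and }\ S(y)_k\ge S_k\text{ for all }k\in T' .
\end{equation}

Let $B$ be a set of at most $2N$ pairs $(k,e)$ with $k\in T'$ and $e\in E_k$. It defines the face
\[
F_B=\{y\in P\mid\ip ey=S_k\text{ for all }(k,e)\in B\}.
\]
Call $B$ \emph{spanning} if, for every $k'\in T'$, there is $e'\in E_{k'}$ such that the vector $(e',S_{k'})\in\R^{n+1}$ is a linear combination of the vectors $(e,S_k)$, $(k,e)\in B$.

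\begin{proposition}\label{p-faces}
If $\Real_N(S)$ is nonempty, it is the union of the faces $F_B$ with $B$ spanning.
\end{proposition}

\begin{proof}
Let $B$ be spanning and $y\in F_B$. The coordinates of $y$ are finite on the supports of the exponents of $B$, so we may take real linear combinations of the equations defining $F_B$. For each $k'\in T'$, this gives some $e'\in E_{k'}$ with $\ip{e'}y=S_{k'}$. By~\eqref{e-crit}, $y$ realizes $S$.

Conversely, let $x\in\Real_N(S)$. Extract a basis from the family $(e_k(x))_{k\in T'}$, and let $B$ be the set of corresponding pairs $(k,e_k(x))$. Lemmas~\ref{l-paths} and~\ref{l-rank} show that $e_k(x)\in E_k$ and $\#B\le2N$. Since $S_k=\ip{e_k(x)}x$, every linear relation between the $e_k(x)$ also holds between the $S_k$. Thus $B$ is spanning, and $x\in F_B$.
\end{proof}

There are at most $(1+H\,\#T)^{2N}=2^{O(N^2\log N)}$ sets $B$. This proves Theorem~\ref{th-faces}.

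\section{Examples}

\subsection{A long transient}

The sequences $S_k=\max(\alpha,-k)$, with $\alpha<0$, are used in~\cite{BGP} to show that no fixed initial segment determines a sequence of dimension $2$. For $N=2$ we have $\kappa=8$ and $\Lambda=2$. Apart from $0,\dots,11$, the test set contains only integers at distance less than $4$ from $-\alpha$. As $\alpha\to-\infty$, the exponents in~\eqref{e-P1} grow, but the number of inequalities stays bounded.

\subsection{A sequence requiring many polyhedra}

We prove the first assertion of Theorem~\ref{th-lower}. Let $r=\lfloor\sqrt{N/17}\rfloor\ge1$. For each integer $a$ with $3r\le a<4r$, put $h_a=5r-a$ and $t_a=ah_a$. Then
\[
r<h_a\le2r,\qquad 4r^2\le t_a\le6r^2,\qquad t_a-t_{a+1}=2a+1-5r>r .
\]
The intervals $[t_a,t_a+r]$ are disjoint, and move to the left as $a$ increases. So there is a concave function $\varphi:\R\to\R$, integral at the integers, with slope $2a$ on $[t_a,t_a+r]$ for each $a$.

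We describe a family of realizations; entries which are not mentioned are $-\infty$. Take a chain $q_0\to\dots\to q_{3r^2-1}$ of arcs of weight $0$, with $c_{q_0}=0$. Add nodes $(t,\varepsilon)$, for $0\le t<6r^2+r$ and $\varepsilon\in\{0,1\}$, with $b_{(t,\varepsilon)}=\varphi(t)$ when $t\ge4r^2$. This makes at most $17r^2\le N$ nodes. For $0\le s<r$, add an arc $q_{3rs}\to(s,0)$ of weight $0$. Finally, for each of the $r^2$ pairs $(s,a)$, choose bits $\varepsilon_1,\dots,\varepsilon_{h_a}$, and add the \emph{track}
\[
(s,0)\to(s+a,\varepsilon_1)\to\dots\to(s+h_aa,\varepsilon_{h_a}),
\]
whose arcs have weight $-a^2$. There are at least $2^{r^3}$ choices. Since $s<a$, the first coordinates of the ends of an arc of a track determine $(s,a)$.

All these triples realize the same polynomial $S$. Indeed, a path of finite weight leaves the chain at some $q_{3rs}$, makes steps $a_1,\dots,a_h\in[3r,4r)$, and ends at a position $t\in[4r^2,6r^2+r)$. This forces $r<h\le2r$, so its length $3rs+1+h$ determines $s$ and $h$. Let $a=5r-h$. By concavity, its weight satisfies
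\begin{align*}
\varphi(t)-\sum_ia_i^2&\le\varphi(s+t_a)+2a\sum_i(a_i-a)-\sum_ia_i^2\\
&=\varphi(s+t_a)-ha^2-\sum_i(a_i-a)^2 .
\end{align*}
The maximal weight for this length is thus $\varphi(s+t_a)-ha^2$, whatever the bits, and only the track $(s,a)$ attains it.

Let $x$ and $x'$ come from different choices. The midpoint $(x+x')/2$ belongs to $K^n$: it is obtained by keeping only the arcs common to $x$ and $x'$. Some track is broken, so the midpoint does not realize $S$. But every monomial $m$ satisfies $m((x+x')/2)=(m(x)+m(x'))/2$, so a polyhedron containing $x$ and $x'$ contains their midpoint. Hence at least $2^{r^3}=2^{\Omega(N^{3/2})}$ polyhedra are needed.

\subsection{Arbitrary polynomials}

We prove the second assertion of Theorem~\ref{th-lower}. In the proof of Proposition~\ref{p-faces}, the face containing $x$ was chosen from the family $(e_k(x))_k$ alone. It suffices to count these families when $x$ realizes a polynomial.

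Let $U$ be the union of the supports of the $e_k(x)$. No path of finite weight meets a circuit of finite weight, since $S$ is a polynomial. So $S_k=-\infty$ for $k\ge N$, and the arcs in $U$ form an acyclic graph. Number the nodes so that these arcs go upwards. At most $N^{3/2}$ arcs go up by at most $\sqrt N$, and each of the at most $N$ optimal paths has at most $\sqrt N$ other arcs. Hence $\#U\le u:=2N^{3/2}+2N$, and there are $N^{O(u)}$ possible sets $U$.

Fix $U$. Perturb $x$ to a vector $x'\in\R^U$ such that $\ip\cdot{x'}$ induces the strict order $\prec_x$ on $\{0,1\}^U$. Suppose that we know the best path in $U$ between any two nodes, for each length up to $2^i$. The best paths of length up to $2^{i+1}$ are then determined by the signs at $x'$ of $N^{O(1)}$ known linear forms, which compare the possible intermediate nodes. A last round of the same kind selects the end nodes, and gives the $e_k(x)$. By the usual count of the faces of a hyperplane arrangement, $q$ linear forms on $\R^U$ take at most $(2q+1)^{u}$ sign patterns. There are $O(\log N)$ rounds, so the number of families is $N^{O(u\log N)}=2^{O(N^{3/2}\log^2N)}$. Theorem~\ref{th-lower} is proved.

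\section{Complexity Analysis}

In this section, $K$ is $\Q_{\max}$, $\Z_{\max}$, $\N_{\min}$ or $\B$. We prove the upper bounds in \S\ref{s-upper}. In \S\ref{s-csp} we encode a quantified formula by binary constraints, and in \S\ref{s-final} we turn these constraints into a sequence.

\subsection{Computing $\Real_N(S)$}\label{s-upper}

Let $S=S(z)$, where $z$ has dimension $M$. After multiplying by a common denominator, we may assume that the finite entries of $z$ are integers of absolute value at most $W$, with $W\ge1$. Put $k_0=8M^4W$.

\begin{lemma}\label{l-transient}
On each residue class modulo $M!$, the sequence $(S_k)_{k\ge k_0}$ is affine or identically $-\infty$. If $\Real_N(S)\ne\emptyset$, all the corners of the sequences $s^\rho$ of \S\ref{s-proof} are at most $k_0$.
\end{lemma}

\begin{proof}
Apply~\eqref{e-lines} in dimension $M$. On a residue class, and for $k\ge2M^2$, $S_k$ is a maximum of functions $\alpha+k\mu$, where $\mu$ is the mean weight of a circuit and $|\alpha|\le(2|\pi|+2)W\le4M^2W$. Distinct slopes differ by at least $M^{-2}$. So two of these functions cannot cross beyond $k_0$, which proves the first assertion.

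Let $s^\rho$ be finite and $j\ge k_0$. By the first assertion, the points of the graph of $s^\rho$ above $j$, $j+M!$ and $j+2M!$ are collinear. Being convex, $s^\rho$ is affine on $[j,j+2M!]$. Thus $j+1$ is not a corner.
\end{proof}

By repeated squaring, $S_k$ can be computed in time polynomial in $\sigma$ and $\log k$. Given two realizations, take common values of $M$ and $W$. If their sequences differ, Lemma~\ref{l-transient} shows that they differ at some $k<k_0+2M!$, and such a $k$ has polynomially many bits. Hence equality of the sequences is in coNP.

We use two facts about a system of rational linear inequalities in $d$ variables, each inequality having bit size at most $\beta$.
\begin{itemize}
\item[(F1)] If it has a rational (resp.\ integral) solution, it has one of bit size polynomial in $d$ and $\beta$, whatever the number of inequalities \cite[Ch.~10 and~17]{Sch}.
\item[(F2)] One can find a rational (resp.\ integral) solution, or conclude that there is none, in time $d^{O(d)}$ times a polynomial in the size of the system \cite{Sch,Kan}.
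\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th-alg}]
We first proceed as if $\Real_N(S)$ were nonempty, and check this assumption at the end.

The value $s^\rho(0)$ tells whether $s^\rho$ is finite. If it is, and $j\in J(s^\rho)$, the next corner is the largest $j'$ such that
\[
s^\rho(j')=s^\rho(j)+(j'-j)\bigl(s^\rho(j+1)-s^\rho(j)\bigr).
\]
We find it by binary search in $[j+1,k_0+1]$. By Lemma~\ref{l-transient}, the outcome $k_0+1$ means that there is no further corner. If a search meets $-\infty$, or if more than $2H$ corners appear for some $\rho$, we answer that $\Real_N(S)$ is empty. Otherwise we have $T$, and we write down $P$. Each of its inequalities has bit size polynomial in $N$ and $\sigma$. We then list the spanning sets $B$ by Gaussian elimination.

Fix $B$, and let $U$ be the union of the supports of its exponents. Replacing coordinates by $-\infty$ preserves~\eqref{e-P1} and~\eqref{e-P2}. So, if $F_B$ is nonempty, it has a point which is finite exactly on $U$. For such points, every inequality whose left side involves a coordinate outside $U$ holds. If one of the other inequalities has right side $-\infty$, the face is empty. If not, we are left with an ordinary linear system in at most $n$ variables. Depending on $K$, we add integrality, the constraints $y_i\le0$, or the constraints $y_i=0$. By (F1) and (F2), in time $2^{O(N^2\log N)}\sigma^{O(1)}$ we either find that all the faces are empty, or obtain a point $y$ of one of them, with bit size polynomial in $N$ and $\sigma$.

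If all the faces are empty, or if $S(y)\ne S$, Proposition~\ref{p-faces} shows that $\Real_N(S)=\emptyset$. If $S(y)=S$, our assumption was right, and the computed description is correct.

The test $S(y)=S$ is unnecessary when $N\ge M$. When $N<M$, we pad $y$ and check~\eqref{e-crit} in dimension $M$, where a realization is known to exist. This takes time $2^{O(M\log M)}\sigma^{O(1)}$.

Finally, let $S$ be given in normal form, with period $p$. A realization of polynomial size is obtained from a chain and $p$ circuits of length $p$, so the algorithm applies. For the test, we compare directly the terms up to one period past both $\kappa$ and the transient. Beyond that index, on each class modulo $p\Lambda$, $S$ is affine or $-\infty$, and $S(y)$ is a maximum of at most $H$ explicit affine functions. Lemma~\ref{l-convex} then decides equality in total time $2^{O(N\log N)}\sigma^{O(1)}$.
\end{proof}

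This proof also places the minimal realization problem in $\Sigma_2^p$. If $N\ge M$, the answer is yes. If $N<M$ and $\Real_N(S)$ is nonempty, it contains a point $y$ of polynomial bit size. We guess $y$, and check $S(y)=S$ in coNP. For fixed $N$ no guess is needed, and the problem is in coNP.

\subsection{A System of Binary Constraints}\label{s-csp}

The following problem is $\Sigma_2^p$-complete~\cite{St,Wr}. We are given a formula $\psi$ in conjunctive normal form, and some of its variables $z_1,\dots,z_g$. The instance is \emph{positive} if there are literals $\ell_i\in\{z_i,\neg z_i\}$, $1\le i\le g$, such that no satisfying assignment of $\psi$ makes all the $\ell_i$ false. We may assume that $g\ge1$ and that $\psi$ is satisfiable: insert one new variable in every clause, and add it to the list $z_1,\dots,z_g$.

Let $V_0$ consist of the clauses of $\psi$ and of both literals of each of its variables. Let $V=V_0\cup\{o\}$, where $o$ is a new element. A \emph{configuration} $\xi$ gives each $v\in V$ a pair $\xi_v=(\alpha_v,\tau_v)$, formed of a value and a tag, where
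\begin{itemize}
\item $\alpha_o\in\{1,2\}$, $\alpha_\ell\in\{0,1,2\}$ for a literal $\ell$, and $\alpha_C$ is a literal of $C$ for a clause $C$;
\item $\tau_o\in\{0,\dots,g\}$, and $\tau_v\in V$ for $v\in V_0$.
\end{itemize}
We read $\alpha_\ell=0$ as ``$\ell$ is false'', and $1,2$ as two colours that a true literal may carry. The tags $\tau_o=0$ and $\tau_v=v$ are called \emph{neutral}. The set $D_v$ of possible pairs at $v$ has at most $3(\#V)^2$ elements.

Let $R$ be the set of configurations which satisfy the following constraints. Each constraint bears on two elements of $V$.
\begin{itemize}
\item[(a)] For each literal $\ell$, exactly one of $\alpha_\ell,\alpha_{\neg\ell}$ is $0$.
\item[(b)] For literals $\ell,\ell'$, if $\alpha_\ell$ and $\alpha_{\ell'}$ are nonzero, they are equal.
\item[(c)] For each clause $C$ and literal $\ell$, if $\alpha_C=\ell$ then $\alpha_\ell\ne0$.
\item[(d)] For $i\le g$ and $\ell\in\{z_i,\neg z_i\}$, we have $\alpha_\ell\in\{0,\alpha_o\}$.
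\item[(e)] For distinct $u,v\in V_0$, we do not have both $\tau_u=v$ and $\tau_v=u$.
\item[(f)] For $i\le g$, we have $\tau_{z_i}=o$ if, and only if, $\tau_{\neg z_i}=o$.
\item[(g)] For $i\le g$ and $\ell\in\{z_i,\neg z_i\}$, we do not have both $\tau_o=i$ and $\tau_\ell=o$.
\end{itemize}
A satisfying assignment of $\psi$ gives a \emph{standard} element of $R$: the true literals and $o$ get the value $1$, each clause selects a true literal, and all tags are neutral.

Say that $I\subseteq V$ \emph{refutes} $\xi$ if no element of $R$ agrees with $\xi$ on $I$. Put
\[
m=\binom{\#V_0}{2}+g .
\]

\begin{lemma}\label{l-csp}
\begin{itemize}
\item[(i)] If the instance is positive, there are $m$ pairs of elements of $V$ such that the constraints bearing on these pairs suffice to define $R$.
\item[(ii)] Let $\mathcal I$ be a family of subsets of $V$ of size at most $2$, of which at most $m$ have size $2$. If every $\xi\notin R$ is refuted by a member of $\mathcal I$, the instance is positive.
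\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ell_1,\dots,\ell_g$ witness positivity. Take all the pairs in $V_0$, and the pairs $\{o,\ell_i\}$. Suppose that $\xi$ satisfies the constraints on these pairs. Only (d) and (g) for the literals $\neg\ell_i$ remain to be checked. Constraint (g) for $\neg\ell_i$ follows from (g) for $\ell_i$ and (f). By (a) and (c), $\xi$ defines a satisfying assignment of $\psi$, so some $\ell_i$ is true. By (d), its colour is $\alpha_o$. By (b), every true literal has this colour, which gives all of (d).

(ii) Start from a standard configuration. For distinct $u,v\in V_0$, set $\tau_u=v$ and $\tau_v=u$. The result violates (e), and making either tag neutral puts it back in $R$. A set refuting it must therefore contain $u$ and $v$. So $\mathcal I$ contains all the pairs in $V_0$.

Start again from a standard configuration, and set $\tau_o=i$ and $\tau_{z_i}=\tau_{\neg z_i}=o$. The result violates (g). It returns to $R$ if we make $\tau_o$ neutral, and also if we make the other two tags neutral. So $\mathcal I$ contains a pair $\{o,\ell_i\}$ with $\ell_i\in\{z_i,\neg z_i\}$. We have now found $m$ pairs in $\mathcal I$, so it contains no other pair.

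Suppose that a satisfying assignment makes all these $\ell_i$ false. Take a standard configuration for this assignment, and change $\alpha_o$ to $2$. The result $\xi$ violates (d) at $\neg\ell_1$. It is not refuted by any set avoiding $o$. Recolouring all the true literals with $2$ gives an element of $R$ which agrees with $\xi$ on $\{o,\ell_1,\dots,\ell_g\}$. So no member of $\mathcal I$ refutes $\xi$, a contradiction.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{th-complete}}\label{s-final}

We need distinct primes $p_v$, $v\in V$, of nearly equal size. Let $Y=C_0(m\,\#V)^2$, where $C_0$ is a large absolute constant. By the prime number theorem, $[Y,2Y]$ contains at least $Y/(2\ln Y)\ge3m\,\#V$ primes. So some subinterval of length $Y/(3m)$ contains $\#V$ primes, and we can find them in polynomial time. Let $Q$ be the smallest of them and $Q'$ the largest, and put $N=mQ'^2+1$. We have $Q\ge\#D_v$ for all $v$, $Q\ge m+1$, and $Q'\le(1+\frac1{3m})Q$. Hence
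\begin{equation}\label{e-budget}
N\le(m+\tfrac79)Q^2+1<(m+1)Q^2\le Q^3 .
\end{equation}

Choose surjections $\phi_v:\Z/p_v\Z\to D_v$. Associate with $k\in\N$ the configuration $\xi(k)=(\phi_v(k\bmod p_v))_{v\in V}$. By the Chinese remainder theorem, each configuration occurs for infinitely many $k$. Fix $\theta\in\{-\infty,-1\}\cap K$, and define
\[
S_k=\begin{cases}0&\text{if }\xi(k)\notin R,\\ \theta&\text{if }\xi(k)\in R.\end{cases}
\]

For a pair $\{u,v\}\subseteq V$, consider the circuit with nodes $\Z/p_up_v\Z$ and arcs $i\to i+1$ of weight $0$. Set $c_0=0$, and set $b_i=0$ whenever the residue $i$ encodes a violation of a constraint on $\{u,v\}$. All other entries are $-\infty$. Take the disjoint union of these circuits, together with one more node realizing the constant sequence $\theta$. This is a realization of $S$, and it is computable in polynomial time. We claim that the instance is positive if, and only if, $S$ has a realization of dimension $N$.

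If the instance is positive, Lemma~\ref{l-csp}(i) allows us to keep only $m$ of the circuits. The dimension is then at most $mQ'^2+1=N$.

Conversely, take any realization of $S$ of dimension $N$, and delete the nodes which lie on no path of finite weight. Since $S$ is bounded above, the sum of the arc weights of a closed path is at most $0$. Let $G$ be the union of the circuits of weight $0$. Every closed path of $G$ has weight $0$. Indeed, each of its arcs has a return path of opposite weight, and these return paths, taken in reverse order, form a closed path too.

Let $d$ be the period of a strongly connected component of $G$, that is, the gcd of the lengths of its circuits. It is at most the number of nodes of the component. Each of these nodes lies on closed paths of $G$ of length $jd$, for all large $j$. Put
\[
I(d)=\{v\in V\mid p_v\text{ divides }d\},
\]
and let $\mathcal I$ be the family of the sets so obtained. The periods of the components have sum at most $N$. By~\eqref{e-budget}, every member of $\mathcal I$ has size at most $2$, and at most $m$ of them have size $2$.

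Let $\xi\notin R$. Take a large $k$ with $\xi(k)=\xi$, and a path of length $k$ and weight $S_k=0$. It decomposes into an elementary path and at least $(k-N)/N$ circuits. If all these circuits had negative weight, the total weight would be negative for $k$ large enough. So the path meets a component of $G$, with period $d$, say. Inserting closed paths of weight $0$, we get $S_{k+jd}\ge0$. Thus $\xi(k+jd)\notin R$ for all large $j$.

Now $d$ is invertible modulo $p_v$ for each $v\notin I(d)$. By the Chinese remainder theorem, every configuration which agrees with $\xi$ on $I(d)$ equals $\xi(k+jd)$ for arbitrarily large $j$. None of them is in $R$, so $I(d)$ refutes $\xi$. By Lemma~\ref{l-csp}(ii), the instance is positive.

This proves the claim. The choices $\theta=-\infty$ and $\theta=-1$ give the two hardness statements of Theorem~\ref{th-complete}, and membership was shown in \S\ref{s-upper}. \qed

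\medskip
When $K=\B$, the additional node is unused, and can serve as a unique initial state. State minimization of one letter nondeterministic automata is therefore $\Sigma_2^p$-complete whether one or several initial states are allowed.

\section{Conclusion}

The realizations of dimension $N$ of a max-plus linear sequence form a union of faces of one explicit polyhedron. The number of faces needed is simply exponential in $N$, uniformly in the sequence, and each face has a description with coefficients of polynomial bit size. Together with a matching hardness result, this shows that minimal realization is $\Sigma_2^p$-complete. Two finer questions remain. One is whether the exponent $3/2$, which is exact for polynomials, is also exact for arbitrary sequences. The other is the precise complexity class of the problem for inputs in normal form, where Theorem~\ref{th-alg} shows that it is fixed-parameter tractable in $N$.

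\end{document}
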